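\documentclass[epj,referee]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact relations between secondary processes and structural relaxation in spherical spin models of glass formers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Kohlrausch decay, Ngai's law and excess wings from scale-free multi-spin interactions}
\institute{}
\abstract{
Ngai's coupling model ties the structural relaxation time of a glass former to a primitive time and to the stretching exponent $1-n$. In the spherical $s+p$ spin model a relation of this type has been seen numerically, with fitted coefficients and without true stretching. We add to that model an arbitrarily weak scale-free background of multi-spin couplings and solve the equilibrium dynamics in the limit of large interaction orders. We prove that multi-spin correlators cross over from Debye to Kohlrausch decay and obey Ngai's law with an explicit $n(T)$. Each secondary process multiplies the slower times by a constant factor, and appears as an excess wing at weak coupling and as a peak at strong coupling. The logarithms of the fast, secondary and structural times lie on a plane whose slopes we compute. Two further results cover all mixed spherical models: a full Kohlrausch decay of multi-spin correlators occurs if and only if the couplings are scale-free, and Ngai's law is the optimal upper bound on the structural time.
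}
\maketitle

\section{Introduction}
\label{intro}

Between the microscopic motion and the structural $\alpha$ relaxation, most viscous liquids display a further process, named after Johari and Goldstein \cite{JG}. Depending on the substance and on the thermodynamic state, it is seen in the loss spectrum as a separate $\beta$ peak or as an excess wing. Its time-scale is correlated with the structural one, and the usual account of this correlation is Ngai's coupling model \cite{Ngai03,NgaiBook}. There, a relaxation function follows the Debye law $\exp(-t/\tau_0)$ up to a microscopic time $t_c$, and the Kohlrausch law $\exp[-(t/\tau)^{1-n}]$ afterwards, with
\begin{equation}
\tau=\left[t_c^{-n}\tau_0\right]^{1/(1-n)} .
\label{ngai}
\end{equation}
The primitive time $\tau_0$ is found empirically to be close to $\tau_\beta$. One number $n$ thus fixes both the shape of the decay and the separation of the times. The crossover is a postulate, and $n$ is taken from the data.

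Parts of this phenomenology are known in Mode Coupling Theory (MCT) \cite{GoetzeBook}. Double peaks arise near self-crossings of the transition surface \cite{FGHL}, and strongly coupled probes have Cole-Cole spectra \cite{GS89}. Fuchs \cite{Fuchs94} derived the Kohlrausch law for the decay from the plateau, at the transition and at large wave-number.

The closest work is that of Crisanti, Leuzzi and Paoluzzi \cite{CLP}. They integrated the dynamics of the spherical $s+p$ spin model, with $(s,p)=(3,16)$, near its tricritical point. They observed a wing growing into a peak, and found the fast time $\tau_\gamma$ and the two slow times to be compatible with
\begin{equation}
\log\tau_\alpha=\beta_0\log\tau_\beta+\gamma_0\log\tau_\gamma ,
\label{plane}
\end{equation}
a generic form of Eq.~(\ref{ngai}). The coefficients were not derived and the final decay was exponential. The authors suggested that a stretched exponential might summarize a dynamics with many time-scales. Crisanti and Leuzzi \cite{CL14} later concluded that, in this model, stretching is an artifact of the fit.

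We ask whether the coupling model is the true solution of some spin model of this kind, and of which ones. The answer involves couplings spread evenly over all interaction orders. That a hierarchy can produce stretching is an old idea \cite{PSAA}. The hierarchy needed here makes the energy landscape logarithmically correlated, and a particle in such a landscape is known to subdiffuse with a temperature dependent exponent \cite{BCGL,CastilloLD,FB}; for weak disorder in finite dimension this is now a theorem \cite{ABK}. Mean-field dynamics in long-range random fields has been studied by means of scaling Ans\"atze \cite{CuLD,LDCP}. Our exponent, Eq.~(\ref{exponent}) below, is the one that a power-law Ansatz gives, and we claim no priority for that step.

Our aim is to prove, with no Ansatz, that the dynamics selects this solution, and to follow its amplitude from the microscopic time through any number of secondary processes to the $\alpha$ relaxation. This control of the amplitude yields Eqs.~(\ref{ngai}) and (\ref{plane}) with their constants. We also prove that scale-free couplings are necessary for the Kohlrausch law, and that Eq.~(\ref{ngai}) holds as an optimal inequality for all mixed spherical models. The results are stated in Secs.~\ref{sec:model} and \ref{sec:times} and proved in the appendices.

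\section{The hierarchical spin model for secondary processes}
\label{sec:model}

We consider $N$ real spins with $\sum_i\sigma_i^2=N$ and
\begin{equation}
{\cal H}=\sum_{k=2}^{P}\ \sum_{i_1<\dots<i_k}J^{(k)}_{i_1\dots i_k}\sigma_{i_1}\cdots\sigma_{i_k} .
\end{equation}
The couplings are independent centered Gaussian variables of variance $J_k^2k!/(2N^{k-1})$. The limit $N\to\infty$ is always taken first. Couplings and temperature enter through the memory kernel
\begin{equation}
\Lambda(q)=\sum_{k=2}^P\mu_kq^{k-1},\qquad \mu_k=\frac{kJ_k^2}{2T^2}.
\label{kernel}
\end{equation}
We call a kernel {\em fluid} if $\Lambda(q)<q/(1-q)$ for $0<q<1$. This holds above the dynamic temperature $T_d$, given by
\begin{equation}
(T_d/T)^2=\sup_{0<q<1}\,(1-q)\Lambda(q)/q .
\label{Td}
\end{equation}
Throughout, $x\sim y$ means $x/y\to1$ and $x\ll y$ means $x/y\to0$.

The {\em hierarchical model} is defined by
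\begin{equation}
\Lambda(q)=\mu\sum_{k=2}^Pq^{k-1}+\sum_{j=0}^m\nu_jp_jq^{p_j-1}+\Lambda_*(q).
\label{hier}
\end{equation}
The first term is a scale-free background, $J_k^2=2T_0^2/k$, so that $\mu=(T_0/T)^2$. The second adds interactions among groups of $p_j$ spins, each with a finite strength. The last is any fixed kernel of the form (\ref{kernel}), possibly zero. The model of Ref.~\cite{CLP} corresponds to $m=1$, $p_1=p$, $\Lambda_*\propto q^{s-1}$ and $\mu=\nu_0=0$.

We study the limit
\begin{equation}
P=p_0\gg p_1\gg\dots\gg p_m\gg p_{m+1}\equiv1 ,
\label{limit}
\end{equation}
with no condition on the rates at which the ratios diverge. The number $m\ge0$ and the other parameters are fixed, with
\begin{equation}
0<\mu<1,\qquad 0\le\nu_j<\nu_c\equiv e(1-\mu),\qquad
\sup_{0<q<1}\frac{(1-q)\Lambda_*(q)}{q}<1-\mu .
\label{range}
\end{equation}
Under these conditions the kernel is eventually fluid, cf. App.~\ref{app:match}.

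\subsection{Dynamics}

We choose the time unit so that free spins decorrelate as $e^{-t}$. In the fluid phase, the equilibrium spin autocorrelation under Langevin dynamics obeys the schematic MCT equation \cite{CHS,BCKM,CLP}
\begin{equation}
C'(t)+C(t)+\int_0^tdu\,\Lambda[C(t-u)]\,C'(u)=0,\qquad C(0)=1 .
\label{dyn}
\end{equation}
All our statements concern this equation. We rely on the theorem of G\"otze and Sj\"ogren \cite{GS95}: for a kernel (\ref{kernel}) the solution exists, is unique and is completely monotone, i.e., a positive mixture of exponentials $e^{-\lambda t}$ with $\lambda\ge0$. Its limit $C(\infty)$ is the largest root in $[0,1)$ of $\Lambda(q)=q/(1-q)$. For a fluid kernel, then, $C(\infty)=0$.

Besides $C$ we consider
\begin{equation}
\Phi_r(t)=C(t)^r .
\end{equation}
This is the normalized autocorrelation of a sum of $r$-spin products with independent random amplitudes. The order $r$ plays the role of a squared wave-number. Without interactions $\Phi_r=e^{-rt}$, so the primitive time of this observable is
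\begin{equation}
\tau_0=1/r .
\end{equation}

For $0<\mu<1$ we define the exponents $b$ and $n$ in $(0,1)$ by
\begin{equation}
\mu=\frac1{\Gamma(1+b)\Gamma(1-b)}=\frac{\sin\pi b}{\pi b},\qquad n=1-b .
\label{exponent}
\end{equation}
The first result holds for arbitrary kernels and explains the choice (\ref{hier}).

\begin{theorem}
\label{th:kww}
Take any sequence of fluid kernels and of integers $r\to\infty$, and let $b$ and $\mu$ be related by Eq.~(\ref{exponent}). There exist times $\tau$ such that $\Phi_r(\tau t)\to\exp(-t^b)$ for all $t>0$ if and only if
\begin{equation}
\frac1r\sum_{k\le xr}\mu_k\to\mu x\qquad\mbox{for all }x>0 .
\label{scalefree}
\end{equation}
\end{theorem}

Step functions with a bounded number of jumps cannot converge to $\mu x$. Hence no sequence of $s+p$ models, or of models with a bounded number of interaction terms, has this Kohlrausch limit, however its orders and couplings are tuned. The theorem concerns the whole decay of $\Phi_r$ from $1$ to $0$. The limit of Ref.~\cite{Fuchs94} concerns instead the decay from a plateau of vanishing height.

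\subsection{Time sectors and susceptibility loss}

In the hierarchical model each order $p_j$, $1\le j\le m$, generates a secondary process of amplitude $1/p_j$. The index $j=m+1$ labels the structural relaxation. The corresponding scaling equations are
\begin{equation}
\int_0^tM_j[Z(t-u)]\,dZ(u)=1 ,
\label{master}
\end{equation}
with
\begin{equation}
M_j(y)=\frac\mu y+\nu_je^{-y}\quad(1\le j\le m),\qquad
M_{m+1}(y)=\frac\mu y+1-\mu+\Lambda_*(1-y).
\label{Mj}
\end{equation}
The last function is continued by the constant $1$ for $y>1$.

\begin{theorem}
\label{th:sectors}
Assume (\ref{range}). For $1\le j\le m+1$, Eq.~(\ref{master}) has exactly one solution $Z_j$ with completely monotone derivative and $Z_j(t)\sim t^b$ as $t\to0$. As $t\to\infty$, $Z_{m+1}(t)\to1$ and
\begin{equation}
Z_j(t)\sim(t/R_j)^b\qquad(j\le m).
\end{equation}
The factor $R_j=R(\mu,\nu_j)$ equals $1$ if $\nu_j=0$ and exceeds $1$ otherwise. There is a constant $c=c(\mu,\nu_0)>0$ such that, with
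\begin{equation}
t_c=\frac cP,\qquad t_j=R_1\cdots R_{j-1}\left[\frac{t_c^{-n}}{p_j}\right]^{1/(1-n)},
\label{tj}
\end{equation}
one has $p_j[1-C(t_jt)]\to Z_j(t)$ for all $t>0$ in the limit (\ref{limit}).
\end{theorem}

The constant $c$ is determined by Eq.~(\ref{micro}) below. At given $\mu$, the shape of each process depends only on its own coupling. A secondary process acts on all slower ones only through the retardation factor $R_j$.

In the frequency domain we use the normalized loss $\chi''(\omega)=\omega\int_0^\infty dt\,C(t)\cos\omega t$.

\begin{theorem}
\label{th:loss}
For $1\le j\le m$, $p_j\chi''(\omega/t_j)$ converges, locally uniformly in $\omega>0$ and with its derivatives, to a function $X_\nu(\omega)$ depending only on $\mu$ and $\nu=\nu_j$. With $B=\Gamma(1+b)\sin(\pi b/2)$,
\begin{equation}
X_\nu(\omega)\sim B(R_j\omega)^{-b}\quad(\omega\to0),\qquad
X_\nu(\omega)\sim B\omega^{-b}\quad(\omega\to\infty).
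\label{flanks}
\end{equation}
There are $0<\nu_-\le\nu_+<\nu_c$, depending on $\mu$, such that $X_\nu'<0$ everywhere for $\nu<\nu_-$, whereas $X_\nu$ has a local maximum for $\nu_+<\nu<\nu_c$.
\end{theorem}

For $0<\nu<\nu_-$ the spectrum is therefore an excess wing. It has no maximum, but its high frequency branch lies above the continuation of the low frequency one by the factor $R_j^b>1$. A stronger coupling turns the same process into a $\beta$ peak.

\section{Relations among the relaxation times}
\label{sec:times}

The main result is that the postulates of the coupling model follow from Eq.~(\ref{dyn}).

\begin{theorem}
\label{th:ngai}
Consider the hierarchical model in the limit (\ref{limit}), under (\ref{range}). Let $\tau_0=1/r$, and let $t_c$ and $R_j$ be as in Theorem~\ref{th:sectors}. For $t\le t_c$, uniformly in $r$,
\begin{equation}
-\log\Phi_r(t)=\frac t{\tau_0}\left[1+O(t/t_c)\right].
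\label{debye}
\end{equation}
If $p_{j+1}\ll r\ll p_j$ for some $0\le j\le m$, then
\begin{equation}
\sup_{t\ge0}\left|\Phi_r(t)-e^{-(t/\tau)^{1-n}}\right|\to0,\qquad
\tau=R_1\cdots R_j\left[t_c^{-n}\tau_0\right]^{1/(1-n)} .
\label{exactngai}
\end{equation}
\end{theorem}

For $j=0$ this is exactly Eq.~(\ref{ngai}). The crossover time is the same for all observables, and the exponent in the relation between the times is the stretching exponent. By Eq.~(\ref{exponent}),
\begin{equation}
\frac{\sin\pi n}{\pi(1-n)}=\left(\frac{T_0}T\right)^2 ,
\end{equation}
so $n\simeq(T_0/T)^2$ at high temperature and $n$ grows on cooling. No proximity to a critical point is required.

We now turn to Eq.~(\ref{plane}). Take $m=1$ and $p_1=p$, and set $\tau_\gamma=t_c$ and $\tau_\beta=t_1$. Define $\tau_\alpha$ by $C(\tau_\alpha)=1/e$, and $u_\alpha$ by $Z_2(u_\alpha)=1-1/e$. Theorem~\ref{th:sectors} gives
\begin{equation}
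\frac{\tau_\beta}{\tau_\gamma}=\left(\frac P{cp}\right)^{1/b},\qquad
\frac{\tau_\alpha}{\tau_\gamma}\sim u_\alpha R_1\left(\frac Pc\right)^{1/b}.
\end{equation}
Eliminating $P$ we obtain the following.

\begin{corollary}
If $p\sim P^\theta$ with $0<\theta<1$, then
\begin{equation}
\log\tau_\alpha=\beta_0\log\tau_\beta+\gamma_0\log\tau_\gamma
+\log\left(u_\alpha R_1c^{-\gamma_0/b}\right)+o(1),
\end{equation}
with $\beta_0=1/(1-\theta)$ and $\gamma_0=-\theta/(1-\theta)$.
\end{corollary}

The separations between the times are powers of $P$ with temperature dependent exponents. The slopes $\beta_0$ and $\gamma_0$, in contrast, depend neither on temperature nor on the coupling strengths, which affect only the finite intercept. When $\theta=n$ the secondary time is of the order of the primitive time of $C$, and the slopes are those of Eq.~(\ref{ngai}).

Finally, Eq.~(\ref{ngai}) constrains every mixed spherical model, the $s+p$ model included. For the spin correlator, $\tau_0=1$ and $t_c\propto1/P$ give $\tau\propto P^{n/(1-n)}$.

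\begin{theorem}
\label{th:bound}
Fix $0<\mu<1$. Let $\tau_{\max}(P)$ be the supremum of $\tau_\alpha$ over all kernels (\ref{kernel}) with $(T_d/T)^2=\mu$. There is $K=K(\mu)$ such that, for all large $P$,
\begin{equation}
K^{-1}P^{n/(1-n)}\le\tau_{\max}(P)\le K\,P^{n/(1-n)} .
\end{equation}
\end{theorem}

At given $T/T_d$ and maximal order, the scale-free model is thus the slowest one, up to a constant factor.

\section{Conclusions}

We have shown that the Debye-to-Kohlrausch crossover and Ngai's law are exact asymptotic properties of a Hamiltonian spin model. The plane (\ref{plane}) and the passage from wing to peak, seen numerically in Ref.~\cite{CLP}, become theorems once a scale-free background is present, and any number of secondary processes can be included. Theorem~\ref{th:kww} also identifies when many time-scales combine into a true stretched exponential. Two interaction terms do not suffice, in agreement with Ref.~\cite{CL14}, and the required distribution of couplings is (\ref{scalefree}).

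Our limit is that of large interaction orders at fixed temperature, which differs from the approach to the tricritical point at fixed $s$ and $p$. The Kohlrausch form holds for the multi-spin correlators, while $C$ itself follows the master curve $1-Z_{m+1}$. The empirical rule $\tau_\beta\approx\tau_0$ is not forced by the model, since it requires $\theta=n$. We have not obtained closed forms for $c$ and $R$, nor decided whether a single threshold separates wings from peaks.

\appendix
\section{Dynamic scaling equation and its scale-free solution}
\label{app:scaling}

In the appendices $M$ denotes a positive, continuous, nonincreasing function on $(0,\infty)$, and
\begin{equation}
I_M[Y](t)=\int_0^tM[Y(t-u)]\,dY(u).
\end{equation}
We write $I$ without subscript for $M(y)=\mu/y$. The functional $I$ is unchanged when $Y$ is multiplied by a constant. Moreover
\begin{equation}
I[t^a]=\mu\,\frac{\pi a}{\sin\pi a}\quad(0<a<1),\qquad I[t]=\infty .
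\label{power}
\end{equation}
This is strictly increasing in $a$ and equals $1$ at $a=b$.

Let $\Delta=1-C$ and $D(x)=1+\Lambda(1-x)$, with $D=1$ for $x>1$. Equation (\ref{dyn}) reads
\begin{equation}
\Delta'+I_D[\Delta]=1 ,
\label{Delta}
\end{equation}
and a kernel is fluid when $xD(x)<1$ on $(0,1)$. The rescaled function $Y(t)=\Delta(\tau t)/x$ solves
\begin{equation}
\zeta Y'+I_M[Y]=1 ,
\label{general}
\end{equation}
with $\zeta=x/\tau$ and $M(y)=xD(xy)$.

Let $\cal B$ be the set of nonzero continuous functions on $[0,\infty)$ with $Y(0)=0$ and $Y'$ completely monotone. It contains $\Delta$. Its elements are strictly increasing and concave, so that
\begin{equation}
Y(1)\min(1,t)\le Y(t)\le Y(1)\max(1,t).
\label{concave}
\end{equation}
With $\hat Y(z)=z\int_0^\infty e^{-zt}Y(t)\,dt$, Eq.~(\ref{general}) becomes
\begin{equation}
\hat Y(z)\left[\zeta z+z\int_0^\infty e^{-zt}M[Y(t)]\,dt\right]=1 .
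\label{laplace}
\end{equation}

We use two standard results. First, pointwise limits on $(0,\infty)$ of nonnegative functions with completely monotone derivative have the same property, and the functions and their derivatives converge locally uniformly (\cite{SSV}, Chap.~3). Second, we use the continuity theorem (\cite{Feller}, Sec.~XIII.1). If the Laplace transforms of measures on $[0,\infty)$ converge for all $z>0$, the measures converge vaguely to the measure having the limiting transform. The converse holds if the transforms are bounded at each $z>0$.

For $Y\in\cal B$ we can write $\hat Y(z)=\int\rho(d\lambda)/(z+\lambda)$ with $\rho\ge0$. On compact subsets of the plane cut along $(-\infty,0]$, $|\hat Y(z)|$ is therefore at most a constant times $\hat Y(1)$. By (\ref{concave}), dominated convergence and Vitali's theorem, we get:

\smallskip
\noindent (V) If $Y_i\to Y$ pointwise, with $Y_i,Y\in\cal B$, then $\hat Y_i\to\hat Y$ locally uniformly on the cut plane, with all derivatives.

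\begin{lemma}
\label{l:comp}
Let $f\le g$ be continuous and strictly increasing on $[0,t]$, with $f(0)=g(0)=0$ and $f(t)=g(t)$. Then $I_M[g](t)\le I_M[f](t)$, and both
\[
\int_0^tM[f(t-u)]\,dg(u)\qquad\mbox{and}\qquad\int_0^tM[g(t-u)]\,df(u)
\]
lie between these two numbers. The inequality is strict if $M$ is strictly decreasing on $(0,g(t)]$, $f\ne g$ and $I_M[g](t)<\infty$.
\end{lemma}

\begin{proof}
The measures $df$ and $dg$ have equal mass, and $df$ gives each interval $[u,t]$ at least as much mass as $dg$. Both integrands are nondecreasing in $u$, so replacing $dg$ by $df$ cannot lower an integral. Neither can replacing $M[g(t-u)]$ by $M[f(t-u)]$. Under the last hypotheses, this second replacement strictly increases $I_M[g](t)$. \qed
\end{proof}

\begin{lemma}
\label{l:compact}
Let $Y_i\in\cal B$ solve Eq.~(\ref{general}) with $\zeta_i\ge0$ and $M_i$, and let $Y_i(1)=y_0$. Suppose that $M_i\to M$ locally uniformly on $(0,\infty)$, that $yM(y)\to\mu$ as $y\to0$, and that $yM(y)<1$ on $(0,y_0]$. Then a subsequence converges to some $Y\in\cal B$ with $I_M[Y]=1$.
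\end{lemma}

\begin{proof}
By (\ref{concave}) and monotonicity, a subsequence converges on $(0,\infty)$ to a positive $Y$ with completely monotone derivative, and $\hat Y_i(z)\to\hat Y(z)$ for $z>0$. The measures
\begin{equation}
\zeta_i\delta_0+M_i[Y_i(t)]\,dt
\label{measures}
\end{equation}
have Laplace transforms $1/[z\hat Y_i(z)]$, so they converge vaguely. On $(0,\infty)$ the limit has density $M[Y(t)]$. Thus $Y$ satisfies (\ref{laplace}) for some $\zeta\ge0$.

If $\zeta>0$, then $Y(t)\le e\hat Y(1/t)\le et/\zeta$. Since $M(y)\sim\mu/y$, the function $M[Y(t)]$ would not be integrable at $0$. Hence $\zeta=0$. If $Y(0^+)=y>0$, letting $z\to\infty$ in (\ref{laplace}) gives $yM(y)=1$, which is excluded. So $Y\in\cal B$. Inverting the transform gives $I_M[Y]=1$ almost everywhere, and for all $t>0$ by continuity. \qed
\end{proof}

The next lemma shows that the power law is the only solution of the scale-free equation. The argument is in the spirit of the sliding method \cite{BN}.

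\begin{lemma}
\label{l:rigid}
If $Y\in\cal B$ and $I[Y]=1$, then $Y(t)=Y(1)\,t^b$.
\end{lemma}

\begin{proof}
Let $\cal S$ be the set of such solutions with $Y(1)=1$. It is invariant under $Y\mapsto Y(t\,\cdot)/Y(t)$, and it is sequentially compact by Lemma~\ref{l:compact}. Fix $\lambda>1$ and let $Y\in\cal S$ maximize $Y(\lambda)$. Write $Y(\lambda)=\lambda^a$, with $0<a\le1$.

By invariance, $Y(\lambda t)\le\lambda^aY(t)$ for all $t$, with equality at $t=1$. Both sides solve $I=1$, so by Lemma~\ref{l:comp} they coincide on $[0,1]$. Hence $Y(t)/t^a$ is periodic in $\log t$ on $(0,1]$, and attains there its maximum and its minimum. At a maximum point Lemma~\ref{l:comp} gives $I[t^a]\le1$, and at a minimum point it gives $I[t^a]\ge1$. By (\ref{power}), $a=b$.

The same argument applies to a minimizer of $Y(\lambda)$. Thus $Y(\lambda)=\lambda^b$ for all $Y\in\cal S$ and $\lambda>1$. Invariance extends this to all $\lambda>0$. \qed
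\end{proof}

\paragraph{Proof of Theorem~\ref{th:kww}.}
The measure $r^{-1}\sum_k\mu_k\delta_{(k-1)/r}$ has Laplace transform $r^{-1}\Lambda(e^{-y/r})$, which is at most $1/y$ for a fluid kernel. By the continuity theorem and the monotonicity of $\Lambda$, condition (\ref{scalefree}) is equivalent to
\begin{equation}
M^{(r)}(y)\equiv r^{-1}D(y/r)\to\mu/y\qquad\mbox{locally uniformly in }y>0.
\label{Mr}
\end{equation}
Set $Y_r(t)=r\Delta(\tau t)$, so that $\Phi_r(\tau t)=[1-Y_r(t)/r]^r$. The Kohlrausch limit is equivalent to $Y_r(t)\to t^b$.

Assume (\ref{Mr}) and choose $\tau$ so that $Y_r(1)=1$. Lemmas~\ref{l:compact} and \ref{l:rigid} give $Y_r\to t^b$.

Conversely, let $Y_r\to t^b$. The measures (\ref{measures}) then have transforms converging to $z^{b-1}/\Gamma(1+b)$, so they converge vaguely to $\mu t^{-b}dt$. Their densities are monotone, hence $M^{(r)}[Y_r(t)]\to\mu t^{-b}$ for every $t>0$. Since $M^{(r)}$ is monotone, (\ref{Mr}) follows. \qed

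\section{Amplitude of the power law between two time sectors}
\label{app:amplitude}

Lemma~\ref{l:rigid} fixes the local exponent. It still allows the amplitude to drift over a diverging number of decades, which would spoil Eq.~(\ref{ngai}). We now exclude such a drift.

\begin{lemma}
\label{l:amp}
Consider a sequence of fluid kernels and numbers $0<x_-\ll x_+\le1$ such that, for a fixed $K$,
\begin{equation}
|xD(x)-\mu|\le K\left(\frac{x_-}x+\frac x{x_+}\right),\qquad x_-\le x\le x_+ .
\label{window}
\end{equation}
Then there is a sequence of amplitudes $A>0$ such that
\begin{equation}
\lim_{L\to\infty}\ \limsup\ \sup_{t:\ Lx_-\le\Delta(t)\le x_+/L}
\left|\log\frac{\Delta(t)}{At^b}\right|=0 ,
\label{amp}
\end{equation}
where the $\limsup$ is taken along the sequence.
\end{lemma}

\begin{proof}
Define $A$ by $\Delta(t)=At^b$ at the time when $\Delta=\sqrt{x_-x_+}$. By a diagonal argument it suffices to prove, along any subsequence, that
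\begin{equation}
\Delta(t_+)/\Delta(t_-)\sim(t_+/t_-)^b
\label{goal}
\end{equation}
whenever $x_-\ll\Delta(t_-)\le\Delta(t_+)\ll x_+$.

{\em Step 1: local exponent.} Take any sequence $t\in[t_-,t_+]$ and put $x=\Delta(t)$. The function $\Delta(t\,\cdot)/x$ solves (\ref{general}) with $M(y)=xD(xy)\to\mu/y$. By Lemmas~\ref{l:compact} and \ref{l:rigid} it converges, with its derivative, to the power law. Hence $t\Delta'(t)/\Delta(t)\to b$ uniformly on $[t_-,t_+]$.

Let $G(t)=\Delta(t_-)(t/t_-)^b$ for $t\le t_-$, and $G=\Delta$ for $t\ge t_-$. With $\kappa=\min(b,1-b)/2$ we eventually have
\begin{equation}
\kappa\le tG'(t)/G(t)\le1-\kappa\qquad\mbox{on }(0,t_+].
\label{slopes}
\end{equation}
Define the defect ${\cal E}=I[G]-1$. For $t\le t_+$, (\ref{slopes}) bounds the integrand of $I[G](t)$, in the variable $v=u/t$, by
\begin{equation}
\frac{\mu\,tG'(tv)}{G(t-tv)}\le v^{\kappa-1}(1-v)^{\kappa-1}.
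\label{dom}
\end{equation}
Dominated convergence and (\ref{power}) give $\sup_{t\le t_+}|{\cal E}(t)|\to0$.

{\em Step 2: decay of the defect away from the ends.} Let $2t_-\le t\le t_+$. We compare $I[G](t)$ with $\Delta'(t)+I_D[\Delta](t)=1$, splitting both integrals at $u=t_-$ and $u=t-t_-$.

By (\ref{dom}), the two outer ranges contribute $O[(t_-/t)^\kappa]$ to $I[G](t)$. In $I_D[\Delta](t)$, since $D(x)<1/x$, the range $u<t_-$ contributes at most $\Delta(t_-)/\Delta(t/2)\le(2t_-/t)^\kappa$. By concavity, the range $u>t-t_-$ and the term $\Delta'(t)$ together contribute at most
\[
\Delta'(t/2)\left[1+\int_0^{t_-}D[\Delta(u)]\,du\right]
\le\frac{\Delta'(t/2)}{\Delta'(t_-)}\le\frac1\kappa\left(\frac{2t_-}t\right)^\kappa .
\]
The first inequality follows from Eq.~(\ref{Delta}) at time $t_-$ and concavity, and the second from (\ref{slopes}).

In the middle range $G=\Delta$ at both $u$ and $t-u$. With $x=\Delta(t-u)$, Eqs.~(\ref{window}) and (\ref{slopes}) give
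\[
|xD(x)-\mu|\le K\left[\left(\frac{t_-}{t-u}\right)^{\kappa/2}+\left(\frac t{t_+}\right)^{\kappa/2}\right].
\]
We integrate this against $dG(u)/G(t-u)$, using (\ref{dom}). Altogether,
\[
|{\cal E}(t)|\le K'\left[(t_-/t)^{\kappa/2}+(t/t_+)^{\kappa/2}\right]
\]
for a fixed $K'$. Since $\cal E$ is bounded, this extends to all of $[t_-,t_+]$. Taking the geometric mean with the bound of Step 1, and setting $\delta=\kappa/4$, we find
\begin{equation}
|{\cal E}(t)|\le\eta\,w(t)\ \mbox{ on }[t_-,t_+],\qquad
w(t)=\left(\frac{t_-}t\right)^\delta+\left(\frac t{t_+}\right)^\delta,\qquad\eta\to0 .
\label{defect}
\end{equation}

{\em Step 3: maximum principle.} On $[0,t_+]$ set
\[
h(t)=\log\frac{G(t)}{\Delta(t_-)(t/t_-)^b},\qquad
\varphi(t)=\frac{t^\delta}{t^\delta+t_-^\delta}+\left(\frac t{t_+}\right)^\delta ,
\]
with $h=0$ on $[0,t_-]$. The function $\varphi$ increases and is at most $2$. On $[t_-,t_+]$ it satisfies $\varphi(t)-\varphi(t/2)\ge c_1w(t)$, with $c_1=(2^\delta-1)/6$. Fix $0<\epsilon<1/2$. We claim that eventually $|h|\le\epsilon\varphi$.

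Suppose that $h-\epsilon\varphi$ has a positive maximum at $t$. Then $t>t_-$. Let $g(u)=G(t)(u/t)^b$ and $d=\epsilon[\varphi(t)-\varphi(t/2)]\le1$. We have $G\le g$ on $[0,t]$, and $G\le e^{-d}g$ on $[0,t/2]$. Lemma~\ref{l:comp} gives
\[
I[G](t)\ge\int_0^t\frac{\mu\,dg(u)}{G(t-u)}\ge1+c_2(e^d-1),\qquad
c_2=\mu b\int_{1/2}^1\frac{v^{b-1}\,dv}{(1-v)^b}.
\]
At a negative minimum of $h+\epsilon\varphi$ we have instead $G\ge g$ on $[0,t]$ and $G\ge e^dg$ on $[0,t/2]$. The same lemma then gives $I[G](t)\le1-c_2(1-e^{-d})$.

In both cases $|{\cal E}(t)|\ge c_2d/2\ge\epsilon c_1c_2w(t)/2$, which eventually contradicts (\ref{defect}). Thus $|h(t_+)|\le2\epsilon$. As $\epsilon$ is arbitrary, (\ref{goal}) follows. \qed
\end{proof}

Equation (\ref{amp}) yields two matching rules. Let $\tau$ be a sequence of times.

\smallskip
\noindent (M$_-$) If $\Delta(\tau t)/x_-\to Y(t)$, with $Y\in\cal B$ unbounded, then $A\tau^b/x_-$ has a limit $a\in(0,\infty)$, and $Y(t)\sim at^b$ as $t\to\infty$.

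\smallskip
\noindent (M$_+$) If $\Delta(\tau t)/x_+\to Y(t)$, with $Y\in\cal B$, then $A\tau^b/x_+$ has a limit $a\in(0,\infty)$, and $Y(t)\sim at^b$ as $t\to0$.

\smallskip
\noindent Indeed, for each fixed $t$ with $Y(t)>L$, Eq.~(\ref{amp}) bounds $\limsup|\log[Y(t)/t^b]-\log[A\tau^b/x_-]|$ by a quantity that depends only on $L$ and vanishes as $L\to\infty$. Both logarithms therefore converge, to the same limit. For (M$_+$) one uses the times with $Y(t)<1/L$.

\section{Matching of the time sectors}
\label{app:match}

Here we prove Theorems~\ref{th:sectors} and \ref{th:ngai}.

\paragraph{The kernel.}
For the model (\ref{hier}), with $x=1-q$,
\[
\frac{(1-q)\Lambda(q)}q\le\mu+\sum_{j=0}^m\nu_jp_jx(1-x)^{p_j-2}+\frac{x\Lambda_*(1-x)}{1-x}.
\]
The maximum of the $j$-th term tends to $\nu_j/e$, and the term vanishes in the limit if $p_jx\to0$ or $p_jx\to\infty$. The last term vanishes if $x\to0$. By (\ref{limit}), any sequence of values of $x$ has a subsequence along which at most one of these terms survives. By (\ref{range}) the kernel is eventually fluid.

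Next,
\begin{equation}
xD(x)-\mu=(1-\mu)x-\mu(1-x)^P+\sum_{i=0}^m\nu_ip_ix(1-x)^{p_i-1}+x\Lambda_*(1-x).
\label{xD}
\end{equation}
Fix $0\le j\le m$. The term $(1-x)^P$ and the terms with $i\le j$ are $O[1/(p_jx)]$, and all the others are $O(p_{j+1}x)$. So Lemma~\ref{l:amp} applies with $x_-=1/p_j$ and $x_+=1/p_{j+1}$. We call this window $j$, and its amplitude $A_j$.

We also note two properties of a solution $Y\in\cal B$ of (\ref{general}). If it has a finite limit $y$, letting $z\to0$ in (\ref{laplace}) gives $yM(y)=1$. Moreover, directly from (\ref{general}),
\begin{equation}
Y(t)\,M[Y(t)]<1\qquad\mbox{if $M$ is not constant on }(0,Y(t)].
\label{barrier}
\end{equation}

\paragraph{The microscopic sector.}
By (\ref{Delta}), $1\ge\Delta'(t)\ge1-D(0)t$, and $D(0)=O(P)$. This gives (\ref{debye}) for any $t_c\propto1/P$.

The functions $P\Delta(t/P)$ are 1-Lipschitz and solve (\ref{general}) with $\zeta=1$. Their kernels $D(y/P)/P$ converge locally uniformly on $[0,\infty)$ to the function $M_0$ below. Integrating (\ref{general}) in time, we see that any subsequential limit solves
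\begin{equation}
Y(t)+\int_0^tM_0[Y(t-u)]\,Y(u)\,du=t,\qquad
M_0(y)=\mu\frac{1-e^{-y}}y+\nu_0e^{-y}.
\label{micro}
\end{equation}
Since $M_0$ is bounded and Lipschitz, Gronwall's inequality shows that the nonnegative continuous solution is unique. So the whole sequence converges. The limit belongs to $\cal B$, and it is unbounded because $yM_0(y)\le\mu+\nu_0/e<1$.

Rule (M$_-$) in window $0$ gives $Y(t)\sim at^b$ as $t\to\infty$, and $A_0P^n\to a$. We define $c=a^{1/n}$, which depends only on $\mu$ and $\nu_0$. It is the time at which the asymptotes $t$ and $at^b$ of $Y$ cross. Then
\begin{equation}
A_0\sim t_c^{\,n}.
\label{A0}
\end{equation}

\paragraph{Uniqueness of the master functions.}
Let $Z,\tilde Z\in\cal B$ solve (\ref{master}), both asymptotic to $t^b$ at $0$. The function $M_j$ is strictly decreasing on their ranges; for $j=m+1$ this is because (\ref{barrier}) keeps them below $1$. For $\lambda>1$, $\tilde Z(\lambda t)$ is again a solution, and it exceeds $Z(t)$ for small $t>0$. A first contact would contradict the strict form of Lemma~\ref{l:comp}. Letting $\lambda\to1$ gives $\tilde Z\ge Z$, and by symmetry $\tilde Z=Z$.

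\paragraph{Convergence.}
Let $1\le j\le m+1$ and $\tilde t_j=(p_jA_{j-1})^{-1/b}$. By (\ref{xD}), $D(y/p_j)/p_j\to M_j(y)$ locally uniformly on $(0,\infty)$. Choose $\tau$ so that $p_j\Delta(\tau)=1/2$. By Lemma~\ref{l:compact}, every subsequence has a further one along which $p_j\Delta(\tau t)$ converges to a solution $Y\in\cal B$ of (\ref{master}).

Rule (M$_+$) in window $j-1$ gives $(\tau/\tilde t_j)^b\to a'$ and $Y(t)\sim a't^b$ at $0$. Hence $p_j\Delta(\tilde t_jt)\to Y(a'^{-1/b}t)$, a solution asymptotic to $t^b$. This proves that $Z_j$ exists. By uniqueness, the whole sequence converges to it.

For $j=m+1$ the limit $y=Z_j(\infty)\le1$ satisfies $yM_j(y)=1$, so $y=1$ by (\ref{range}). For $j\le m$ we have $yM_j(y)\le\mu+\nu_j/e<1$, so $Z_j$ is unbounded. Rule (M$_-$) in window $j$ then gives $Z_j(t)\sim(t/R_j)^b$, with
\[
R_j^{-b}=\lim p_jA_j\tilde t_j^{\,b}=\lim A_j/A_{j-1}\in(0,\infty).
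\]
Like $Z_j$, the number $R_j$ depends only on $\mu$ and $\nu_j$. Together with (\ref{A0}),
\begin{equation}
A_j\sim t_c^{\,n}(R_1\cdots R_j)^{-b},
\label{Aj}
\end{equation}
and therefore $\tilde t_j\sim t_j$.

\paragraph{The retardation factor.}
If $\nu_j=0$, then $Z_j=t^b$ and $R_j=1$. Let $\nu_j>0$. The function $h(t)=\log[Z_j(t)/t^b]$ is bounded and continuous, with $h(0)=0$ and $h(\infty)=-b\log R_j$. Let $\xi_\pm$ be Gamma variables of shapes $1\pm b$ and unit scale. Dropping the positive term $\nu_je^{-y}$ in (\ref{laplace}), and using (\ref{exponent}), we get
\[
\left\langle e^{h(\xi_+/z)}\right\rangle\left\langle e^{-h(\xi_-/z)}\right\rangle<1 .
\]
By Jensen's inequality, $\langle h(\xi_+/z)-h(\xi_-/z)\rangle<0$ for all $z>0$. We integrate against $dz/z$ with Frullani's formula. The truncated integrals are bounded by $2\sup|h|\,|\log(\xi_+/\xi_-)|$, so the limit commutes with the average. The result is
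\[
h(\infty)\,[\psi(1+b)-\psi(1-b)]<0 ,
\]
where the digamma function $\psi$ is increasing. Hence $R_j>1$, which completes the proof of Theorem~\ref{th:sectors}.

\paragraph{The Kohlrausch law.}
Let $p_{j+1}\ll r\ll p_j$, and let $\tau$ be as in (\ref{exactngai}). By (\ref{Aj}), $\tau\sim(rA_j)^{-1/b}$. For fixed $y>0$, Eq.~(\ref{amp}) shows that $\Delta$ reaches $y/r$ at a time asymptotic to $y^{1/b}\tau$. By monotonicity $r\Delta(\tau t)\to t^b$, and so $\Phi_r(\tau t)\to e^{-t^b}$. These functions decrease from $1$ to $0$ and the limit is continuous, so the convergence is uniform. This proves Theorem~\ref{th:ngai}. \qed

\section{Loss spectra and the slowest model}
\label{app:loss}

\paragraph{Proof of Theorem~\ref{th:loss}.}
We have $\chi''(\omega)=-{\rm Im}\,\hat\Delta(i\omega)$. Write $Z$ for $Z_j$. Theorem~\ref{th:sectors} and (V) give the convergence to $X_\nu(\omega)=-{\rm Im}\,\hat Z(i\omega)$. The transform of $t^b$ is $\Gamma(1+b)z^{-b}$. Applying (V) to $\lambda^{-b}Z(\lambda t)$, with $\lambda\to\infty$ and $\lambda\to0$, gives (\ref{flanks}).

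Now take any sequences $\nu\to0$ and $\omega>0$. The function $Z(t/\omega)/Z(1/\omega)$ solves $I_M=1$ with $|yM(y)-\mu|\le\nu/e$. By Lemmas~\ref{l:compact} and \ref{l:rigid} it tends to $t^b$, and by (V), $\omega X_\nu'(\omega)/X_\nu(\omega)\to-b$. As the sequence $\omega$ is arbitrary, this limit is uniform in $\omega$. Hence $\nu_-$ exists.

Finally take any sequence $\nu\uparrow\nu_c$, and rescale time so that $Z(1)=1/2$. This only shifts the spectrum along $\log\omega$. The limiting kernel has $yM(y)=\mu+\nu_cye^{-y}$, which equals $1$ at $y=1$ and is smaller elsewhere. By Lemma~\ref{l:compact} a subsequence converges to a solution $Z_c\in\cal B$, and $Z_c<1$ by (\ref{barrier}). Thus $Z_c(t)=\int(1-e^{-\lambda t})\rho(d\lambda)$ for a finite nonzero measure $\rho$ on $(0,\infty)$. Its loss
\[
X_c(\omega)=\int\frac{\lambda\omega}{\lambda^2+\omega^2}\,\rho(d\lambda)
\]
is positive and vanishes at $0$ and at $\infty$. So there are $\omega_1<\omega_2<\omega_3$ with $X_c(\omega_2)>\max[X_c(\omega_1),X_c(\omega_3)]$. By (V) the same inequality eventually holds along the subsequence, and it forces a local maximum. Since the sequence was arbitrary, $\nu_+$ exists. \qed

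\paragraph{Proof of Theorem~\ref{th:bound}.}
The kernel $\mu\sum_{k=2}^Pq^{k-1}$ has $(T_d/T)^2=\mu$. Theorem~\ref{th:sectors} with $m=0$ gives the lower bound.

For the upper bound, let $\Lambda$ be any kernel in the class, so that $\Lambda(q)\le\mu q/(1-q)$. Taking $q=1-1/P$ gives $\Lambda(1)\le e\Lambda(q)\le eP$. Put $\nu=1-\mu$, $Q=\lceil eP/\nu\rceil$ and
\[
\Lambda^\sharp(q)=\mu\sum_{k=2}^Qq^{k-1}+\nu Qq^{Q-1}
=\frac{\mu q}{1-q}+q^{Q-1}\left[\nu Q-\frac{\mu q}{1-q}\right].
\]
Let $q_*$ be the zero of the bracket. For $q\le q_*$ we have $\Lambda^\sharp(q)\ge\mu q/(1-q)$. For $q\ge q_*$ we have $\Lambda^\sharp(q)\ge\Lambda^\sharp(q_*)=\nu Q\ge\Lambda(1)$. Thus $\Lambda^\sharp\ge\Lambda$ on $[0,1]$.

Let $\Delta^\sharp$ and $D^\sharp$ correspond to $\Lambda^\sharp$. For $\lambda>1$ the function $g(t)=\Delta(\lambda t)$ exceeds $\Delta^\sharp(t)$ for small $t>0$. At a first contact we would have $0<g'\le(\Delta^\sharp)'$ and, by Lemma~\ref{l:comp},
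\[
1=\lambda^{-1}g'+I_D[g]<(\Delta^\sharp)'+I_{D^\sharp}[\Delta^\sharp]=1 .
\]
So there is no contact, and letting $\lambda\to1$ gives $\Delta\ge\Delta^\sharp$.

The kernel $\Lambda^\sharp$ is hierarchical, with $m=0$, $\Lambda_*=0$ and $\nu_0=\nu<\nu_c$. By Theorem~\ref{th:sectors} its structural time is asymptotic to $Q^{n/(1-n)}$ times a constant depending only on $\mu$. This bounds $\tau_\alpha$ for the whole class. \qed

\end{document}
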